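\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Second Singular Value of Symmetric Markov Chains\\ on Multislices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contingency table $\Delta$ defines a walk on strings with prescribed letter counts: from $x$, move to a uniformly random $y$ whose joint letter counts with $x$ are given by $\Delta$. Amireddy, Behera, Srinivasan and Sudan proved that the second singular value of this walk is polynomially small when the alphabet is fixed and the entries of $\Delta$ are nearly equal.

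We show that for every table, over alphabets of any size, the second singular value lies between $\rho$ and $\max\{\rho,C/m\}$. Here $\rho$ is the maximal correlation of $\Delta$, $m$ is its smallest row or column sum, and $C$ is an absolute constant. In particular, the value is exactly $\rho$ whenever $\rho\ge C/m$. On balanced multislices with $m$ above an absolute constant, we also settle the remaining range. For example, the perfectly balanced walk on length-$n$ strings over $s$ letters has second singular value exactly $(s-1)/(n-s)$.

We give two applications. (1) The general theorem of Amireddy et al.\ holds with no Frobenius norm hypothesis and with only almost pairwise independence. (2) Their distance lemmas for polynomials and junta-sums hold with error $O(s\log s/n)$.
\end{abstract}

\section{Introduction}

Take a string of length $n$ in which each of three letters occurs $n/3$ times. Rewrite it at random so that each of the nine pairs (old letter, new letter) occurs exactly $n/9$ times. Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS25b} proved that this walk is a good spectral expander.

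Now tilt the rule: keep half of the occurrences of each letter, and divide the rest equally between the other two letters. One coordinate follows a three-state chain with second eigenvalue $1/4$. If the coordinates moved independently, the whole string would have the same second eigenvalue~\cite{Wit75}. But the exact counts make them dependent, and the theorems of~\cite{ABSS25b} do not cover this walk.

We show that for large $n$ the second singular values of these two walks are exactly $2/(n-3)$ and exactly $1/4$. Both are instances of results that allow arbitrary moves and an alphabet that grows with $n$.

\subsection{Multislices and Random Walks}

A \emph{table} is an $s\times t$ matrix $\Delta$ of nonnegative integers, where $s,t\ge2$, with positive row sums $\mu_a$ and positive column sums $\nu_b$. Let $n$ be its total and let $m$ be the smallest row or column sum. The \emph{multislice} $[s]^n_\mu$ consists of the strings with $\mu_a$ occurrences of each letter $a$. It is \emph{balanced} if all $\mu_a$ equal $n/s$. For strings $x,y$ put $\Delta(x,y)_{ab}=|\{i:x_i=a,\ y_i=b\}|$.

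The walk $W_\Delta$ moves from $x\in[s]^n_\mu$ to a uniformly random $y\in[t]^n_\nu$ with $\Delta(x,y)=\Delta$. Give both multislices the uniform probability measure, and let $\sigma_2(W_\Delta)$ be the norm of $W_\Delta$ on functions of mean zero. When $\mu=\nu$, this is the usual second singular value of the transition matrix. The \emph{maximal correlation} $\rho=\rho(\Delta)$ is the second singular value of the $s\times t$ matrix $(\Delta_{ab}/\sqrt{\mu_a\nu_b})$.

\begin{theorem}[{\bf Singular value bound for all tables}]\label{thm:main}
There is an absolute constant $C$ such that every table satisfies
\[
\rho\le\sigma_2(W_\Delta)\le\max\{\rho,\ C/m\}
\qquad\text{and}\qquad
1-\sigma_2(W_\Delta)^2\ge\frac{1-\rho^2}{9}.
\]
In particular, $\sigma_2(W_\Delta)=\rho$ whenever $\rho\ge C/m$.
\end{theorem}

For comparison, \cite[Theorem 1.1]{ABSS25b} assumes a balanced multislice, a fixed $s$, and entries within $O(\sqrt{m\log m})$ of $m/s$. It concludes that $\sigma_2\le n^{-\tau}$ for some $\tau>0$. Such tables have $\rho=O(s\sqrt{(\log m)/m})$, so Theorem~\ref{thm:main} contains that result.

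To describe the range $\rho<C/m$ we grade functions by degree. A \emph{$d$-junta-sum} is a sum of functions that each depend on at most $d$ coordinates. A real function on a multislice has \emph{pure degree $d$} if it is a $d$-junta-sum orthogonal to all $(d-1)$-junta-sums. The walk preserves pure degree (Lemma~\ref{lem:primer}). We write $\eta_d$ for its norm on pure degree $d$, so that $\sigma_2(W_\Delta)=\max_{d\ge1}\eta_d$.

\begin{theorem}[{\bf Exact value on balanced multislices}]\label{thm:balanced}
There is an absolute constant $m_0$ such that, if $\Delta$ is an $s\times s$ table whose row and column sums all equal $m=n/s\ge m_0$, then
\[
\sigma_2(W_\Delta)=\max\{\rho,\eta_2\},
\qquad
\Big|\eta_2-\frac{s-1}{n-s}\Big|\le\frac{m\rho^2+\rho}{m-1}.
\]
In particular, if all entries of $\Delta$ are equal, then $\sigma_2(W_\Delta)=(s-1)/(n-s)$.
\end{theorem}

Since $(s-1)/(n-s)\ge1/(2m)$, the term $C/m$ in Theorem~\ref{thm:main} has the right order for every $s$. We do not optimize $C$ or $m_0$, and we leave open whether $\sigma_2(W_\Delta)=\max\{\rho,\eta_2\}$ holds for all tables.

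Our main technical theorem is an approximate form of the bound $\rho^d$ that holds for independent coordinates.

\begin{theorem}[{\bf Decay with the degree}]\label{thm:decay}
For every table and every $d\ge2$, with absolute implied constants,
\[
\eta_d\le\rho^2+O(1/m),
\qquad\text{and, if $\rho<1$,}\qquad
\eta_d\le\rho^d+O\Big(\frac1{m(1-\rho)^{3/2}}\Big).
\]
\end{theorem}

The quadratic dependence on $\rho$ lets us treat general chains. A stochastic matrix $M$ on a balanced multislice \emph{respects symmetries} if $M(\pi x,\pi y)=M(x,y)$ for all $\pi\in\Sym_n$. It is \emph{$\varepsilon$-almost $k$-wise independent} if, from every starting point, any $k$ coordinates of the next state are $\varepsilon$-close to uniform in total variation.

\begin{theorem}[{\bf Singular value bound for Markov chains}]\label{thm:chains}
Let $M$ respect symmetries on the balanced multislice with $m=n/s$. Let $\Delta=\Delta(x,y)$ be the random table of one step of $M$. Then
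\[
\rho(\E\Delta)\le\sigma_2(M)\le\max\big\{\rho(\E\Delta),\ \E[\rho(\Delta)^2]+O(1/m)\big\}.
\]
If $M$ is $\varepsilon$-almost $2$-wise independent, then $\sigma_2(M)\le s\varepsilon+O(s^2/n)$.
\end{theorem}

The main theorem of~\cite{ABSS25b} (Theorem 1.3 there) gives $\sigma_2(M)\le\max\{c_2/n,c_3\varepsilon\}$, with constants depending on $s$ and on a parameter $\kappa\ge s$. It assumes that $\|M\|_F=O(n^\kappa)$ and that $M$ is $\varepsilon$-almost $10s\kappa$-wise independent. Theorem~\ref{thm:chains} removes the first hypothesis and lowers $10s\kappa$ to $2$. It cannot be lowered to $1$: adding one uniform element of $\mathbb Z_s$ to all coordinates is $1$-wise independent and preserves the event $x_1=x_2$.

\paragraph{Distance of polynomials and junta-sums.}
Write $d=\alpha(q-1)+\beta$ with $0\le\beta<q-1$, and put $\delta(q,d)=(1-\beta/q)q^{-\alpha}$.

\begin{theorem}[{\bf Distance over the balanced multislice}]\label{thm:distance}
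Suppose that $P$ does not vanish identically on the balanced multislice over $s$ letters. Then $P$ is nonzero on at least a $\delta-O(s\log s/n)$ fraction of it in each of these cases:
\begin{enumerate}
\item $P$ is a polynomial of degree at most $d$ over $\F_q$, the alphabet is $\F_q$, and $\delta=\delta(q,d)$;
\item $P$ is a $d$-junta-sum with values in an Abelian group, and $\delta=s^{-d}$.
\end{enumerate}
\end{theorem}

The error in \cite[Theorems 1.4 and 4.2]{ABSS25b} is $n^{-\Omega_s(1)}$. The rate $1/n$ cannot be improved in general. As noted in~\cite{ABSS25a}, the polynomial $1+x_1+x_2$ over $\F_2$ is nonzero on a $1/2-\Theta(1/n)$ fraction of the balanced slice.

\subsection{Techniques and Proof Overview}

\subsubsection{Prior Approaches and Obstructions}

\paragraph{Boolean slices.}
For two letters, the eigenvalues are values of Eberlein polynomials. Brouwer, Cioab\u a, Ihringer and McGinnis~\cite{BCIM18} and Koshelev~\cite{Kos} used these formulas to identify the second eigenvalue in several parameter ranges. With more letters, irreducible representations occur with multiplicity and the walks need not commute.

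\paragraph{Larger alphabets.}
The proof in~\cite{ABSS25b} bounds large representations through the Frobenius norm. For a fixed alphabet, that norm is exponentially large once $\rho$ is bounded away from zero.

Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} prove exponential contraction of high degrees for connected tables whose nonzero entries are $\Omega(n)$, over a fixed alphabet. In that setting their bound is stronger than ours for very large $d$, but it does not identify $\sigma_2$. Yu, Anantharam and Chen~\cite{YAC} study the same graphs at the scale of exponentially small sets. The row--column overlap bounds of~\cite{Ope26} have prefactors exponential in the numbers of rows and columns, and are aimed at large representations.

\paragraph{The interchange process.}
We use the theorem of Caputo, Liggett and Richthammer~\cite{CLR} as a black box. It concerns weighted sums of transpositions, whereas $W_\Delta$ is a product of two projections, so an additional argument is needed to connect them. Alon~\cite{Alo26} recently proved that the gap of such a sum in degree $d\le n/2$ is $\Omega(d)$ times its gap in degree one, using the same standard tuple model as we do. Lemma~\ref{lem:energy} is a related statement for block-invariant vectors. We prove it separately because we need all $d$, and a constant close to $2$ when $d\ge2$.

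\subsubsection{Spectral Expansion of Multislice Walks}

The table describes two partitions of $[n]$, and $\eta_d$ is the cosine of the angle between their invariant vectors in degree $d$. We bound this cosine in two ways.

First, the invariant vectors of the second partition are killed by a Laplacian built from transpositions. We show that, in an invariant vector of the first partition, this Laplacian has large mean and comparatively small variance. The variance bound uses Hoeffding's decomposition~\cite{Hoe48} and an inequality in the group algebra of $\Sym_4$. (Computations in small symmetric groups also enter~\cite{CLR}.) A Chebyshev-type argument then handles large $d$, and also $\rho$ close to $1$.

Second, for $d\le m/2$ we average one coordinate of a $d$-tuple over its block. This gives $\eta_d\le\rho\,\eta_{d-1}+O(\sqrt d/m)$. For $\rho$ bounded away from $1$, the first argument removes the factor $\sqrt d$ from the error.

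\subsection{Organization}
Section~\ref{sec:prelim} sets up the operators. Section~\ref{sec:sv} proves Theorems~\ref{thm:main}--\ref{thm:chains}, and Section~\ref{sec:dist} proves Theorem~\ref{thm:distance}.

\section{Preliminaries}\label{sec:prelim}

All implied constants are absolute, and all representations are real and orthogonal. Fix a table $\Delta$ and partitions $\cA=\{A_a\}$, $\cB=\{B_b\}$ of $[n]$ with $|A_a\cap B_b|=\Delta_{ab}$. Write $a(i)$ and $b(i)$ for the indices of the blocks containing $i$. Every statement below remains true with $\cA$ and $\cB$ exchanged.

\paragraph{Projections and Laplacians.}
In a representation $V$ of $\Sym_n$, put $D_{ij}=I-(i\,j)$ and $D_{ii}=0$. Thus $D_{ij}\succeq0$ and $D_{ij}^2=2D_{ij}$. Let $\cF$ be a family of disjoint nonempty subsets of $[n]$. A vector is \emph{$\cF$-invariant} if it is fixed by $\Sym_\cF=\prod_{S\in\cF}\Sym(S)$. Let $P_\cF$ be the orthogonal projection onto these vectors, and put
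\[
L_\cF=\sum_{S\in\cF}\frac1{|S|}\sum_{i<j\in S}D_{ij},\qquad L_0=L_{\{[n]\}}.
\]
Then $L_\cF\succeq0$ and $L_\cF P_\cF=0$. On $\R^n$ we write $Q_\cA$ for $P_\cA$, and there $L_\cA=I-Q_\cA$.

The projections $P_a=P_{\{A_a\}}$ commute. Hence $V$ is the orthogonal sum, over $T\subseteq[s]$, of the ranges $V_T$ of $\prod_{a\in T}(I-P_a)\prod_{a\notin T}P_a$.

Let $E_\cA$ be the spectral projection of $L_\cA$ for the interval $[0,2]$.

\begin{observation}\label{obs:low}
If a linear map $\Phi:\R^n\otimes\R^n\to V$ commutes with $\Sym_\cA$, then $E_\cA\Phi=\Phi$.
\end{observation}
\begin{proof}
For a transposition $\tau$ we have $I-\tau\otimes\tau\preceq(I-\tau)\otimes I+I\otimes(I-\tau)$. So $L_\cA\preceq2I$ on $\R^n\otimes\R^n$, and $\Phi$ commutes with $L_\cA$.
\end{proof}

\paragraph{Centered families.}
Call vectors $(\xi_i)_{i\in A_a}$ a \emph{centered family} if they sum to zero and $h\xi_i=\xi_{h(i)}$ for all $h\in\Sym(A_a)$. Put $\kappa=\min\{2,1+2/m\}$.

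\begin{claim}\label{clm:centered}
If $(\xi_i^k)_{i\in A_a}$ is a centered family for each $k\in A_a$, then $\|\sum_i\xi_i^i\|^2\le\kappa\sum_i\|\xi_i^i\|^2$.
\end{claim}
\begin{proof}
If $\mu_a=1$, all the vectors vanish. Otherwise fix $o\in A_a$. For fixed $k,l$, the number $\ip{\xi_i^k}{\xi_j^l}$ depends only on whether $i=j$, and its sum over $j$ is zero. Therefore
\[
\ip{\xi_i^k}{\xi_j^l}=\frac{\mu_a}{\mu_a-1}\Big(1_{i=j}-\frac1{\mu_a}\Big)\ip{\xi_o^k}{\xi_o^l}.
\]
Summing gives $\|\sum_i\xi_i^i\|^2=\frac{\mu_a}{\mu_a-1}\big(\sum_i\|\xi_i^i\|^2-\frac1{\mu_a}\|\sum_i\xi_o^i\|^2\big)$, and $\frac{\mu_a}{\mu_a-1}\le\kappa$.
\end{proof}

\begin{theorem}[{\bf Caputo--Liggett--Richthammer} \cite{CLR}]\label{thm:clr}
Let $w_{ij}\ge0$ be weights on the pairs of a set $S$, and let $g$ be the second smallest eigenvalue of the weighted graph Laplacian on $\R^S$. In every representation of $\Sym(S)$,
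\[
\sum_{i<j\in S}w_{ij}D_{ij}\succeq g\,(I-P_{\{S\}}).
\]
\end{theorem}

\section{Singular Value Bounds for Random Walks on Multislices}\label{sec:sv}

\paragraph{Organization of this section.}
Section~\ref{sec:primer} restates the problem and lists the estimates we need in Proposition~\ref{prop:key}. Section~\ref{sec:deduce} deduces Theorems~\ref{thm:main} and~\ref{thm:decay} from them. Sections~\ref{sec:second}--\ref{sec:together} prove the proposition. Section~\ref{sec:balanced} treats balanced multislices.

\subsection{Representation Theory Primer}\label{sec:primer}

The irreducible representations of $\Sym_n$ are indexed by partitions $\lambda$ of $n$. Call $n-\lambda_1$ the \emph{degree} of $\lambda$. We use two standard facts.
\begin{itemize}
\item By Young's rule~\cite{Sag01}, $\lambda$ has degree at most $d$ if and only if it contains a nonzero vector fixed by $\Sym_{n-d}$. Equivalently, it occurs in the space of functions on injective $d$-tuples. So the functions of pure degree $d$ on a multislice are the sum of the isotypic components of degree $d$.
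\item The sum of all transpositions acts on $\lambda$ by the scalar $\sum_k\binom{\lambda_k}2-\sum_k\binom{\lambda_k^*}2$, where $\lambda^*$ is the conjugate partition~\cite{DS81}.
\end{itemize}

For $1\le d<n$, let $\cH_d\subseteq(\R^n)^{\otimes d}$ consist of the functions on $[n]^d$ that vanish on tuples with a repeated entry and sum to zero along each coordinate. We use the counting inner product on $\cH_d$.

\begin{lemma}\label{lem:primer}
For $1\le d<n$, the following hold.
\begin{enumerate}
\item The irreducible constituents of $\cH_d$ are exactly those of degree $d$.
\item $W_\Delta$ preserves pure degree, $\eta_d$ is the norm of $P_\cA P_\cB$ on $\cH_d$, and $\eta_1=\rho$.
\item On $\cH_d$ we have $L_0\succeq\ell_dI$, where $\ell_d=d\max\{1/2,\,1-d/n\}$ is increasing in $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Summing out a coordinate is an equivariant map to functions on injective $(d-1)$-tuples. It therefore kills every constituent of degree $d$, and so all these occur in $\cH_d$. No larger degree occurs.

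A smaller degree would give a nonzero $F\in\cH_d$ fixed by the pointwise stabilizer of a set $T$ of size $d-1$. Choose a tuple in the support of $F$ with as many entries in $T$ as possible. Some entry lies outside $T$. Changing that entry either makes $F$ zero or leaves its value unchanged. The sum along this coordinate is then nonzero, a contradiction.

(2) Let $x^0=(a(i))_i$ and $y^0=(b(i))_i$. The map $f\mapsto\tilde f$, where $\tilde f(\pi)=f(\pi x^0)$, is an isometry onto the $\cA$-invariant vectors of the right regular representation. Define $\tilde g(\pi)=g(\pi y^0)$ likewise. For uniform $\pi$, the pair $(\pi x^0,\pi y^0)$ is uniform among pairs with table $\Delta$. Hence $\ip f{W_\Delta g}=\ip{\tilde f}{\tilde g}$.

These maps commute with the left action, and the left and right isotypic components of the regular representation coincide. So $W_\Delta$ preserves pure degree, and $\eta_d$ is the largest norm of $P_\cA P_\cB$ on an irreducible of degree $d$. Now apply (1).

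Finally, $\cH_1$ is the space of mean-zero vectors in $\R^n$. The inner products between the normalized indicators of the blocks of $\cA$ and of $\cB$ are $\Delta_{ab}/\sqrt{\mu_a\nu_b}$. This gives $\eta_1=\rho$.

(3) On $\lambda$, the scalar $nL_0$ is at least $\binom n2-\sum_k\binom{\lambda_k}2=\sum_{k<l}\lambda_k\lambda_l$. This is at least $\lambda_1(n-\lambda_1)$, and also at least $(n^2-n\lambda_1)/2$.
\end{proof}

Let $e_d$ be the larger of the norms of $E_\cA P_\cB$ and $E_\cB P_\cA$ on $\cH_d$. Clearly $e_d\le1$.

\begin{proposition}\label{prop:key}
Suppose $\rho<1$, and put $\Lambda_d=(1-\rho^2)\max\{1,\ \min(d,m)/65\}$. Then:
\begin{enumerate}
\item $\eta_d^2\le8/(8+\Lambda_d)$.
\item $\eta_d\le16/\Lambda_d$ and $e_d\le6/\sqrt{\Lambda_d}$.
\item If $d\ge2$ and $m$ exceeds an absolute constant, then $\eta_d^2\le\big(1+\frac32(1-\rho^2)\big)^{-1}$.
\item If $2\le d\le m/2$, then $\eta_d\le\rho\,\eta_{d-1}+3\sqrt d\,e_d/m$.
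\end{enumerate}
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:decay} and~\ref{thm:main}}\label{sec:deduce}

Both theorems are trivial for $\rho=1$, so assume $\rho<1$.

\begin{proof}[Proof of Theorem~\ref{thm:decay} (using Proposition~\ref{prop:key})]
For $2\le d\le m/2$, items 2 and 4 give
\[
\eta_d\le\rho\,\eta_{d-1}+O\Big(\frac1{m\sqrt{1-\rho}}\Big).
\]
Iterating from $\eta_1=\rho$ proves the second bound in this range. For $d>m/2$, it follows directly from item 2.

The second bound implies the first when $\rho^2\le2/3$. Suppose $\rho^2>2/3$. By enlarging the implied constant we may assume $m\ge4000$. For $d\le2000$, iterating item 4 with $e_d\le1$ gives $\eta_d\le\rho^d+O(1/m)$. For $d>2000$ we have $\Lambda_d\ge30(1-\rho^2)$. Since $(1+\rho^2)/\rho^4\le15/4$,
\[
1+\Lambda_d/8\ \ge\ 1+\tfrac{15}4(1-\rho^2)\ \ge\ \rho^{-4}.
\]
Item 1 now gives $\eta_d\le\rho^2$.
\end{proof}

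\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sigma_2=\max_{d\ge1}\eta_d\ge\eta_1=\rho$. Item 1 gives $1-\eta_d^2\ge(1-\rho^2)/9$ for every $d\ge1$.

For the upper bound, we may assume that $m$ is large, by enlarging $C$. Let $d\ge2$. If $\rho^2\ge2/3$, then $1+\frac32(1-\rho^2)\ge\rho^{-2}$, so item 3 gives $\eta_d\le\rho$. Otherwise $\rho<5/6$, and Theorem~\ref{thm:decay} gives, for an absolute constant $C'$,
\[
\eta_d\le\tfrac56\rho+C'/m\le\max\{\rho,\ 6C'/m\}.\qedhere
\]
\end{proof}

\subsection{A Second Moment Estimate}\label{sec:second}

\begin{lemma}[{\bf Variance bound}]\label{lem:var}
Let $\cF$ be a family of disjoint sets, each of size at least $m'\ge1$. Every $\cA$-invariant vector $u$ satisfies
\begin{equation}\label{eq:var}
\|(I-P_\cA)L_\cF u\|^2\le\theta\,\ip u{L_\cF u}
\end{equation}
with $\theta=8$, and also with $\theta=1+O(1/m+1/m')$.
\end{lemma}
\begin{proof}
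Put $z_{ij}=D_{ij}u$. Then $hz_{ij}=z_{h(i)h(j)}$ for $h\in\Sym_\cA$, and $z_{ij}=0$ when $a(i)=a(j)$. In particular, $\|z_{ij}\|$ depends only on $a(i)$ and $a(j)$. Let $c_{ij}=1/|S|$ if $i,j\in S\in\cF$, and let $c_{ij}=0$ otherwise. Then
\[
L_\cF u=\sum_{i<j}c_{ij}z_{ij},\qquad
\cE:=\ip u{L_\cF u}=\frac12\sum_{i<j}c_{ij}\|z_{ij}\|^2.
\]
For $i\in A_a$ and $j\in A_{a'}$, define
\[
\beta_{i,a'}=(I-P_a)P_{a'}z_{ij},\qquad \gamma_{ij}=(I-P_a)(I-P_{a'})z_{ij}.
\]
Both vanish if $a=a'$. The vector $\beta_{i,a'}$ does not depend on the choice of $j\in A_{a'}$, and is a centered family in $i$. The vectors $\gamma_{ij}$ form a centered family in each index.

Since $z_{ij}$ is fixed by $P_{a''}$ for all other $a''$, the vector $(I-P_\cA)L_\cF u$ is the orthogonal sum of
\[
\Sigma_a=\sum_{i\in A_a}\sum_jc_{ij}\beta_{i,a(j)}\in V_{\{a\}}
\qquad\text{and}\qquad
\Gamma_{aa'}=\sum_{i\in A_a,\ j\in A_{a'}}c_{ij}\gamma_{ij}\in V_{\{a,a'\}}\quad(a<a').
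\]

\paragraph{The two-block terms.}
Apply Claim~\ref{clm:centered} in $i$ and then in $j$. Since $\|\gamma_{ij}\|\le\|z_{ij}\|$,
\begin{equation}\label{eq:gamma}
\sum_{a<a'}\|\Gamma_{aa'}\|^2\le\kappa^2\sum_{i<j}c_{ij}^2\|z_{ij}\|^2\le\frac{2\kappa^2}{\max\{2,m'\}}\,\cE.
\end{equation}

\paragraph{The one-block terms.}
Put $\beta_i^S=\frac1{|S|}\sum_{j\in S}\beta_{i,a(j)}$. Claim~\ref{clm:centered} gives
\begin{equation}\label{eq:sigma}
\sum_a\|\Sigma_a\|^2\le\kappa\sum_{S\in\cF}\sum_{i\in S}\|\beta_i^S\|^2.
\end{equation}
Fix $S$. Sample a point by choosing a uniform element of $S$ and replacing it by a uniform element of its $\cA$-block. Every atom of this distribution has mass at most $1/m$. Let $i,j,k,l$ be independent samples, and put
\[
g_S=\E\|z_{ij}\|^2,\qquad \phi(i)=\E_jz_{ij}.
\]
Then $\cE=\frac14\sum_S|S|g_S$.

The vector $\beta_i^S$ equals $\phi(i)$ minus the average of $\phi$ over the block of $i$, and its norm depends only on that block. Consequently
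\begin{equation}\label{eq:v}
\frac1{|S|}\sum_{i\in S}\|\beta_i^S\|^2\ \le\ v_S:=\E\|\phi(i)-\E\phi\|^2=\E\big[\ip{z_{ij}}{z_{ik}}-\ip{z_{ij}}{z_{kl}}\big].
\end{equation}
The vectors $\phi(i)-\E\phi$ and $\phi(j)-\E\phi$ are orthogonal components of $z_{ij}$ in $L^2$. Hence $v_S\le g_S/2$.

To improve this, first suppose that $i,j,k,l$ are distinct, and average over their orderings. In the symmetric group on these four points, let $K_2,K_3,K_{22}$ be the averages of the transpositions, the $3$-cycles and the double transpositions. The averages of $D_{ij}D_{ik}$, $D_{ij}D_{kl}$ and $D_{ij}^2$ are, respectively,
\[
I-2K_2+K_3,\qquad I-2K_2+K_{22},\qquad 2(I-K_2).
\]
On the five irreducible representations these class averages act by the following scalars:
\[
\begin{array}{c|ccccc}
 &(4)&(3,1)&(2,2)&(2,1,1)&(1^4)\\\hline
K_2&1&1/3&0&-1/3&-1\\
K_3&1&0&-1/2&0&1\\
K_{22}&1&-1/3&1&-1/3&1
\end{array}
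\]
In every column $K_3-K_{22}\le\frac12(1-K_2)$. So distinct quadruples contribute at most $g_S/4$ to the last expectation in~\eqref{eq:v}.

For the other quadruples, bound the integrand by $\|z_{ij}\|^2+\frac12\|z_{ik}\|^2+\frac12\|z_{kl}\|^2$. Given two distinct samples, the probability of a coincidence among all four is at most $5/m$. Since $z_{ii}=0$, these quadruples contribute at most $10g_S/m$.

Thus $v_S\le g_S\min\{\frac12,\frac14+\frac{10}m\}$. Together with~\eqref{eq:gamma} and~\eqref{eq:sigma}, this proves~\eqref{eq:var} with
\[
\theta=\kappa\min\Big\{2,\ 1+\frac{40}m\Big\}+\frac{2\kappa^2}{\max\{2,m'\}}.
\]
This is at most $8$, and at most $1+O(1/m+1/m')$.
\end{proof}

For $\theta,\Lambda>0$, say that $(\cA,\cF)$ is \emph{$(\theta,\Lambda)$-good in degree $d$} if every $\cA$-invariant $u\in\cH_d$ satisfies both~\eqref{eq:var} and $\ip u{L_\cF u}\ge\Lambda\|u\|^2$.

\begin{lemma}[{\bf From moments to angles}]\label{lem:cheb}
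\leavevmode
\begin{enumerate}
\item If $(\cA,\cF)$ is $(\theta,\Lambda)$-good in degree $d$, then $\|P_\cA P_\cF\|^2\le\theta/(\theta+\Lambda)$ on $\cH_d$.
\item If $(\cA,\cB)$ and $(\cB,\cA)$ are both $(\theta,\Lambda)$-good in degree $d$ and $\Lambda>2$, then
\[
e_d\le\frac{\sqrt{\theta\Lambda}}{\Lambda-2},\qquad \eta_d\le\frac{\theta}{\Lambda-2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On the $\cA$-invariant vectors of $\cH_d$, the operator $P_\cA L_\cF$ is symmetric and at least $\Lambda I$. Given an $\cA$-invariant unit vector $v$, solve $P_\cA L_\cF u=v$ in this space, and put $r=(I-P_\cA)L_\cF u$. Then
\begin{equation}\label{eq:solve}
v=L_\cF u-r,\qquad\|u\|\le1/\Lambda,\qquad\|r\|^2\le\theta\ip uv\le\theta/\Lambda.
\end{equation}
Observation~\ref{obs:low}, applied to $X\mapsto\sum_{i,j}X_{ij}D_{ij}u$, shows that $E_\cA$ fixes $L_\cF u$. It also fixes $v$, and hence it fixes $r$. For every $\cF$-invariant $w$ we have $\ip vw=-\ip rw$.

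(1) Let $\sigma=\|P_\cA P_\cF\|>0$. Choose an $\cF$-invariant unit vector $w$ with $\|P_\cA w\|=\sigma$, and take $v=P_\cA w/\sigma$. Since $P_\cA r=0$,
\[
\sigma=-\ip r{(I-P_\cA)w}\le\sqrt{\theta/\Lambda}\,\sqrt{1-\sigma^2}.
\]
Rearranging proves the claim.

(2) Let $w$ be a $\cB$-invariant unit vector. Use~\eqref{eq:solve} with the partitions exchanged to write $w=L_\cA u'-r'$, where $u'$ is $\cB$-invariant. Then
\[
\|E_\cA w\|\le2\|E_\cA u'\|+\|r'\|\le2e_d/\Lambda+\sqrt{\theta/\Lambda}.
\]
The same holds with $\cA$ and $\cB$ exchanged, so $e_d\le2e_d/\Lambda+\sqrt{\theta/\Lambda}$. This is the first bound. The second follows from $|\ip vw|=|\ip r{E_\cA w}|\le\sqrt{\theta/\Lambda}\,e_d$.
\end{proof}

\subsection{A Lower Bound on the Mean}

\begin{lemma}\label{lem:energy}
Every $\cA$-invariant unit vector $u\in\cH_d$ satisfies
\[
\ip u{L_\cB u}\ge(1-\rho^2)\max\{1,\ \min(d,m)/65\}.
\]
If $d\ge2$, it also satisfies $\ip u{L_\cB u}\ge(1-\rho^2)(2-O(m^{-1/2}))$.
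\end{lemma}
\begin{proof}
For $a\ne a'$, let $\delta_{aa'}=\ip u{D_{ij}u}\ge0$, where $i\in A_a$ and $j\in A_{a'}$. Put $\omega_{aa'}=\sum_b\Delta_{ab}\Delta_{a'b}/\nu_b$. Then
\begin{equation}\label{eq:forms}
\ip u{L_\cB u}=\sum_{a<a'}\omega_{aa'}\delta_{aa'},\qquad
\ip u{L_0u}=\frac1n\sum_{a<a'}\mu_a\mu_{a'}\delta_{aa'}.
\end{equation}
Fix a real number $q\in[1,m]$. Let $S$ contain exactly $k_a=\lfloor\mu_a/q\rfloor$ points of each $A_a$. With $\zeta=\max\{1/2,\,1-q/m\}$, we have $\zeta\mu_a/q\le k_a\le\mu_a/q$.

\paragraph{Moving the weights to $S$.}
Give a pair of points of $S$ in different blocks $A_a,A_{a'}$ the weight $w_{ij}=\omega_{aa'}/(k_ak_{a'})$. Give pairs in the same block the weight $q$. The latter pairs do not affect $u$, so
\[
\ip u{L_\cB u}=\sum_{i<j\in S}w_{ij}\ip u{D_{ij}u}.
\]
The graph Laplacian on $\R^S$ preserves the block-constant functions and their orthogonal complement. On the complement it is at least $qI$.

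Now let $f$ be block-constant, with values $f_a$, and let $\tilde f$ be its block-constant extension to $[n]$. The Laplacian form of $f$ is
\begin{align*}
\sum_{a<a'}\omega_{aa'}(f_a-f_{a'})^2=\|(I-Q_\cB)\tilde f\|^2
&\ge(1-\rho^2)\min_c\sum_a\mu_a(f_a-c)^2\\
&\ge q(1-\rho^2)\min_c\sum_ak_a(f_a-c)^2.
\end{align*}
So the graph has spectral gap at least $q(1-\rho^2)$, and Theorem~\ref{thm:clr} yields
\begin{equation}\label{eq:sub}
\ip u{L_\cB u}\ge q(1-\rho^2)\big(1-\|P_{\{S\}}u\|^2\big).
\end{equation}
For $q=1$ we have $S=[n]$ and $P_{\{S\}}u=0$. This gives the bound $1-\rho^2$.

\paragraph{Bounding the projection.}
Since $|S|\le n/q$, Lemma~\ref{lem:primer} gives
\[
\ip u{L_{\{S\}}u}=\frac1{|S|}\sum_{a<a'}k_ak_{a'}\delta_{aa'}\ge\frac{\zeta^2}q\ip u{L_0u}\ge\frac{\zeta^2\ell_d}q.
\]
This holds for every $\cA$-invariant unit vector in $\cH_d$. Thus $(\cA,\{S\})$ is $(\theta,\zeta^2\ell_d/q)$-good in degree $d$, with $\theta$ from Lemma~\ref{lem:var}. Inserting Lemma~\ref{lem:cheb}(1) into~\eqref{eq:sub}, we get
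\[
\ip u{L_\cB u}\ge(1-\rho^2)\,\frac{\zeta^2\ell_d}{\theta+\zeta^2\ell_d/q}.
\]

First take $q=m$ and $\theta=8$. Since $\zeta^2\ell_d\ge d/8$, the fraction is at least $d/(64+d/m)\ge\min(d,m)/65$.

Next take $q=\sqrt m$. Then $|S|\ge\lfloor\sqrt m\rfloor$, so both $\theta$ and $\zeta$ are $1+O(m^{-1/2})$. If $d\ge2$, then $\ell_d\ge2-4/n$. The fraction is increasing in $\ell_d$, so it is at least $2-O(m^{-1/2})$.
\end{proof}

\subsection{Lowering the Degree}

\begin{lemma}\label{lem:lower}
If $2\le d\le m/2$, then $\eta_d\le\rho\,\eta_{d-1}+3\sqrt d\,e_d/m$.
\end{lemma}
\begin{proof}
We may assume $\eta_d>0$. Choose unit vectors $F,G\in\cH_d$ with $P_\cA G=\eta_dF$ and $P_\cB F=\eta_dG$. For an $n\times n$ matrix $X$, let $X^{(k)}$ act on the $k$th tensor factor. Put
\[
N_\cA=\sum_{k=1}^d\|Q_\cA^{(k)}F\|^2,\qquad N_\cB=\sum_{k=1}^d\|Q_\cB^{(k)}G\|^2.
\]
After exchanging the partitions if necessary, assume $N_\cA\le N_\cB$.

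Fix all coordinates except the $k$th. On each block $A_a$, the function $F$ is then constant, apart from zeros at no more than $d-1$ occupied points. Consequently
\begin{equation}\label{eq:holes}
\|(I-Q_\cA)^{(k)}F\|^2\le d/m\le1/2.
\end{equation}
In particular, $N_\cB\ge N_\cA\ge d/2$.

The vector $Q_\cB^{(k)}G$ is $\cB$-invariant, so $\ip F{Q_\cB^{(k)}G}=\eta_d\|Q_\cB^{(k)}G\|^2$. Summing over $k$ and splitting $F$ gives
\begin{equation}\label{eq:split}
\eta_dN_\cB=\sum_k\ip{Q_\cA^{(k)}F}{Q_\cB^{(k)}G}+\ip ZG,
\qquad Z=\sum_k\big(Q_\cB(I-Q_\cA)\big)^{(k)}F.
\end{equation}
We estimate the terms with $k=d$; the others are identical. Let $F_i=F(\cdot,i)\in\cH_{d-1}$. Then $hF_i=F_{h(i)}$ for $h\in\Sym_\cA$.

\paragraph{The main term.}
The average of the $F_i$ over a block is $\cA$-invariant, and $\sum_iF_i=0$. So $Q_\cA^{(d)}F$ lies in the tensor product of the $\cA$-invariant subspaces of $\cH_{d-1}$ and $\cH_1$. The corresponding statement holds for $Q_\cB^{(d)}G$. Operator norms multiply under tensor products, so
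\[
\ip{Q_\cA^{(d)}F}{Q_\cB^{(d)}G}\le\eta_{d-1}\,\rho\,\|Q_\cA^{(d)}F\|\,\|Q_\cB^{(d)}G\|.
\]
By Cauchy--Schwarz, the first sum in~\eqref{eq:split} is at most $\rho\,\eta_{d-1}\sqrt{N_\cA N_\cB}\le\rho\,\eta_{d-1}N_\cB$.

\paragraph{The error term.}
The slices of $(I-Q_\cA)^{(d)}F$ are $F_i'=(I-P_{a(i)})F_i$. For $i\in A_a$ they form a centered family in $V_{\{a\}}$, and these spaces are orthogonal for different $a$. By Claim~\ref{clm:centered} and~\eqref{eq:holes},
\[
\big\|\big(Q_\cB(I-Q_\cA)\big)^{(d)}F\big\|^2
=\sum_b\frac1{\nu_b}\Big\|\sum_{i\in B_b}F_i'\Big\|^2
\le\frac2m\sum_i\|F_i'\|^2\le\frac{2d}{m^2}.
\]
Thus $\|Z\|\le d\sqrt{2d}/m$. Observation~\ref{obs:low}, applied to $X\mapsto\sum_kX^{(k)}F$, gives $E_\cA Z=Z$. Therefore $|\ip ZG|\le e_d\|Z\|$. Dividing~\eqref{eq:split} by $N_\cB\ge d/2$ completes the proof.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

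\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lem:var} and~\ref{lem:energy}, both $(\cA,\cB)$ and $(\cB,\cA)$ are $(8,\Lambda_d)$-good in degree $d$. Item 1 follows from Lemma~\ref{lem:cheb}(1). Item 2 follows from Lemma~\ref{lem:cheb}(2) if $\Lambda_d\ge4$, and is trivial otherwise.

For $d\ge2$, the same two lemmas allow $\theta=1+O(1/m)$ and $\Lambda=(1-\rho^2)(2-O(m^{-1/2}))$. For large $m$ this gives $\Lambda/\theta\ge\frac32(1-\rho^2)$, and Lemma~\ref{lem:cheb}(1) proves item 3. Item 4 is Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Balanced Multislices}\label{sec:balanced}

Now suppose $s=t$ and all row and column sums equal $m$. Let $J$ be the all-ones matrix and put $R=\Delta/m-J/s$. The operator norm of $R$ is $\rho$.

\begin{lemma}[{\bf Degree two}]\label{lem:two}
If $m\ge2$, then $\big|\eta_2-\frac{s-1}{n-s}\big|\le\frac{m\rho^2+\rho}{m-1}$.
\end{lemma}
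\begin{proof}
An $\cA$-invariant $F\in\cH_2$ has the form $F(i,j)=X_{a(i)a(j)}$ for $i\ne j$. Let $x$ be the diagonal of $X$, viewed as a vector. The zero-sum conditions say that $mX\mathbf1=mX^\top\mathbf1=x$. Also $\|F\|^2\ge m(m-1)\|X\|_F^2$. Define $Y$ and $y$ in the same way from a $\cB$-invariant $G\in\cH_2$. Substituting $\Delta=m(R+J/s)$, we find
\begin{align*}
\ip FG&=\ip X{\Delta Y\Delta^\top}-x^\top\Delta y\\
&=m^2\ip X{RYR^\top}-\Big(m-\frac2s\Big)x^\top Ry-\frac{n-1}{s^2}\,\tr X\,\tr Y.
\end{align*}
The first two terms together have absolute value at most $\frac{m\rho^2+\rho}{m-1}\|F\|\|G\|$.

For the third, let $F_0(i,j)=1_{a(i)=a(j)}-\frac{m-1}{n-1}$ for $i\ne j$. This is an $\cA$-invariant element of $\cH_2$, and
\[
\ip F{F_0}=m(m-1)\tr X,\qquad \|F_0\|^2=\frac{n(m-1)(n-m)}{n-1}.
\]
Hence the maximum of $(\tr X)^2/\|F\|^2$ is $\frac{s(s-1)}{(n-1)(m-1)}$. The same holds for $G$. The third term is therefore a bilinear form of norm exactly $\frac{s-1}{s(m-1)}=\frac{s-1}{n-s}$.
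\end{proof}

\begin{lemma}[{\bf Higher degrees}]\label{lem:three}
Let $C$ be the constant of Theorem~\ref{thm:main}. If $\rho\le C/m$ and $m$ exceeds an absolute constant, then $\eta_d=O(m^{-3/2})$ for all $d\ge3$.
\end{lemma}
\begin{proof}
A column of $\Delta/m$ is a probability vector with at most $m$ nonzero entries. So the corresponding column of $R$ has squared norm at least $1/m-1/s$. It also has squared norm at most $\rho^2\le C^2/m^2$. For large $m$ this forces $s\le2m$, and hence $s\rho^2=O(1/m)$.

Let $u\in\cH_d$ be $\cA$-invariant. In~\eqref{eq:forms} we now have $\omega_{aa'}=m(J/s+RR^\top)_{aa'}\ge\frac ms(1-s\rho^2)$. Therefore
\begin{equation}\label{eq:compare}
\ip u{L_\cB u}\ge(1-s\rho^2)\ip u{L_0u}.
\end{equation}

Return to the proof of Lemma~\ref{lem:var} with $\cF=\cB$. Since $\sum_{i\in A_a}\beta_{i,a'}=0$, we can write
\[
\Sigma_a=\sum_{i\in A_a}\sum_{a'}R_{a'b(i)}\,\beta_{i,a'}.
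\]
Claim~\ref{clm:centered} and Cauchy--Schwarz give
\[
\sum_a\|\Sigma_a\|^2\le2\rho^2\sum_{i,a'}\|\beta_{i,a'}\|^2\le\frac{2\rho^2}m\sum_{i,j}\|z_{ij}\|^2=8s\rho^2\ip u{L_0u}.
\]
Combine this with~\eqref{eq:gamma} and~\eqref{eq:compare}. Both $(\cA,\cB)$ and $(\cB,\cA)$ are then good in degree $d$ with
\[
\theta=O(1/m),\qquad \Lambda=(1-s\rho^2)\ell_d\le d.
\]

For large $m$ we have $\Lambda\ge0.49d$ in every degree, and $\Lambda\ge2.5$ for $d\ge3$. Thus $\Lambda-2\ge d/12$ for $d\ge3$. Lemma~\ref{lem:cheb}(2) gives
\[
e_d=O(1/\sqrt{dm}),\qquad \eta_d=O(1/(dm)).
\]
The second bound suffices for $d>m/2$. For $3\le d\le m/2$, Theorem~\ref{thm:main} gives $\eta_{d-1}\le C/m$. Lemma~\ref{lem:lower} then gives $\eta_d\le C^2/m^2+O(m^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
The estimate for $\eta_2$ is Lemma~\ref{lem:two}. If $\rho\ge C/m$, then $\sigma_2=\rho\ge\eta_2$ by Theorem~\ref{thm:main}. Otherwise Lemma~\ref{lem:two} gives $\eta_2\ge1/(2m)-O(m^{-2})$. For large $m$, this exceeds every $\eta_d$ with $d\ge3$, by Lemma~\ref{lem:three}.
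\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Pairs of strings with the same table form a single $\Sym_n$-orbit. So, as in~\cite{ABSS25b}, the law of $\Delta$ does not depend on the starting point, and $M=\E W_\Delta$. On every pure degree $d\ge2$, Theorem~\ref{thm:decay} bounds the norm of $M$ by $\E[\rho(\Delta)^2]+O(1/m)$.

A function of pure degree one can be written as $g(y)=\sum_i\phi_i(y_i)$, where each $\phi_i\in\R^s$ has mean zero and $\sum_i\phi_i=0$. Sampling without replacement gives $\E g^2=\frac n{s(n-1)}\sum_i\|\phi_i\|^2$. The operator $M$ replaces each $\phi_i$ by $(\E\Delta/m)\phi_i$. Its norm in this degree is therefore $\rho(\E\Delta)$, which proves the first assertion.

Now let $M$ be $\varepsilon$-almost $2$-wise independent. Each row of $\E R$ has $\ell_1$ norm at most $2\varepsilon$ and entries of absolute value at most $\varepsilon$. So
\[
\rho(\E\Delta)\le\|\E R\|_F\le\sqrt{2s}\,\varepsilon\le s\varepsilon.
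\]
The sum $\sum_{a,b}\Delta_{ab}^2$ counts ordered pairs $(i,j)$ with $x_i=x_j$ and $y_i=y_j$. Its expectation is at most $n+n(m-1)(1/s+\varepsilon)$. Hence
\[
\E[\rho(\Delta)^2]\le\E\|R\|_F^2=\frac1{m^2}\,\E\sum_{a,b}\Delta_{ab}^2-1\le\frac sm+s\varepsilon.
\]
Since $m=n/s$, the second assertion follows.
\end{proof}

\section{Distance Lemmas Over Balanced Multislices}\label{sec:dist}

The walk below and the reduction to its expansion are due to~\cite{ABSS25a,ABSS25b}. Only the singular value estimate is new. We use the distance lemmas on grids (see \cite[Claim 2.6 and Lemma 4.1]{ABSS25b}): in either case of Theorem~\ref{thm:distance}, a function of the given kind that is nonzero somewhere on a full grid is nonzero on at least a $\delta$ fraction of it.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Identify the alphabet with the additive group of $\F_q$ in the first case, and with $\mathbb Z_s$ in the second. Define a walk $M$ as follows. From $x$, partition the coordinates uniformly at random into $m$ groups, each containing one occurrence of every letter. Choose independent uniform letters $r_1,\dots,r_m$, and add $r_k$ to every coordinate in group $k$. This walk stays in the balanced multislice and respects symmetries.

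Its table is $\Delta_{ab}=|\{k:r_k=b-a\}|$. Thus $\E\Delta$ has equal entries and $\rho(\E\Delta)=0$. The matrix $\Delta/m$ is a convolution operator, so
\[
\rho(\Delta)=\max_{\chi\ne1}\Big|\frac1m\sum_k\chi(r_k)\Big|,
\]
where $\chi$ ranges over the characters of the alphabet. Apply Hoeffding's inequality to real and imaginary parts and take a union bound. This gives $\Pr[\rho(\Delta)^2>z]\le4se^{-mz/4}$ for all $z>0$, and so $\E[\rho(\Delta)^2]=O((\log s)/m)$. By Theorem~\ref{thm:chains},
\[
\sigma_2(M)=O(s\log s/n).
\]

Let $U$ be the set of points of the multislice at which $P$ is nonzero, and let $p>0$ be its density. Fix $x\in U$ and fix the grouping. As a function of $(r_1,\dots,r_m)$, the value of $P$ after one step is again a polynomial of degree at most $d$, or a $d$-junta-sum. It is nonzero at the origin. So a step from $x$ remains in $U$ with probability at least $\delta$. Therefore
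\[
\delta p\le\ip{1_U}{M1_U}\le p^2+\sigma_2(M)\,p,
\]
and $p\ge\delta-\sigma_2(M)$.
\end{proof}

\end{document}
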